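\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title{An Entropy Formula for Random Actions\\ with Noncommuting Generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To every Borel probability measure $\mu$ on a closed manifold we attach a decreasing family $W^\theta$, $0\le\theta\le1$, of measurable subbundles of the tangent bundle. We prove that the entropy of any random composition of finitely many $C^{1+\beta}$ local diffeomorphisms, for which $\mu$ is invariant or stationary, is the average over $\theta$ of the sum of the positive Lyapunov exponents on $W^\theta$. The same family serves for all such systems. This extends Zhu's entropy formula for random $\Z^k$-actions, and its later versions for singular measures, to generators which need not commute or be invertible. As an application, we express the entropy of random walks on amenable groups of diffeomorphisms through homomorphisms to $\R$, and show that entropy is subadditive on nilpotent groups of diffeomorphisms.
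\end{abstract}

\section{Introduction}

The entropy of a smooth system is a weighted sum of its positive Lyapunov exponents. When many systems share one measure, as do the random compositions of the elements of a group, one would like a single set of weights for all of them. In this paper we construct such weights from the measure alone.

Let $M$ be a closed $C^\infty$ manifold of dimension $d$, embedded in some $\R^D$ and given the induced metric, and let $0<\beta\le1$. Let $f_1,\dots,f_k:M\to M$ be $C^r$ local diffeomorphisms, $r\ge1$, which we call the generators. Let $\sigma$ be the shift on $\Omega=\{1,\dots,k\}^{\Z_+}$, and put
$$
f^n_\omega=f_{\omega_{n-1}}\circ\cdots\circ f_{\omega_0},\qquad \Psi(\omega,x)=(\sigma\omega,f_{\omega_0}(x)).
$$
The generators and a $\sigma$-invariant probability measure $\PP$ define a $C^r$ \emph{random action} $f$. We write $\nu_i=\PP(\omega_0=i)$.

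A Borel probability measure $\mu$ on $M$ is \emph{$f$-invariant} if $\Psi$ preserves $\PP\times\mu$. This implies $\mu=\sum_i\nu_i(f_i)_*\mu$, and it is equivalent to this stationarity equation when $\PP$ is Bernoulli. A measure preserved by every generator is $f$-invariant for every $\PP$.

Section 2 constructs the weights, Section 3 proves the entropy formula, and Section 4 applies it to group actions. We now state the results.

\subsection{Measure-theoretic entropy of random actions}

We use the following standard notion, see Kifer \cite{Kifer}.

\begin{definition}
The entropy of $f$ with respect to an $f$-invariant measure $\mu$ is
$$
h_\mu(f)=\sup_{\cP}\lim_{n\to\infty}\frac1n\int H_\mu\Big(\bigvee_{i=0}^{n-1}(f^i_\omega)^{-1}\cP\Big)\,d\PP(\omega),
$$
the supremum being over finite Borel partitions of $M$.
\end{definition}

Suppose that the generators are commuting $C^2$ diffeomorphisms which preserve an absolutely continuous measure $\mu$, and that $\PP$ is Bernoulli. Let $\lambda_{i,j}(x)$ be the exponent of $f_i$ on the $j$-th common Oseledets space, of dimension $d_j(x)$. The main theorem of Zhu \cite{Zhu1} says that
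\begin{equation}\label{zhu}
h_\mu(f)=\int_M\sum_j d_j(x)\Big(\sum_{i=1}^k\nu_i\lambda_{i,j}(x)\Big)^+d\mu(x).
\end{equation}

For a singular measure, multiplicities have to be replaced by the transverse dimensions of Ledrappier and Young \cite{LY}. Their formula has been extended to random diffeomorphisms \cite{QQX} and to endomorphisms \cite{QX}. Brown and Rodriguez Hertz \cite{BRH} recently found its counterpart for Furstenberg entropy. In all these results the coefficients are defined by conditional measures on the invariant manifolds of the system under study, so they are attached to that system.

For commuting maps the coefficients of different systems can be compared. Hu \cite{Hu} proved that entropy is subadditive for commuting $C^2$ diffeomorphisms. Brown, Rodriguez Hertz and Wang \cite{BRHW} proved a product structure of entropy for $C^{1+\beta}$ $\Z^k$-actions. Zhu \cite{Zhu2} gave a version of (\ref{zhu}) for singular measures, with dimensions in place of the $d_j$. For skew products driven by a locally free $C^{1+\beta}$ $\R^k$-action, Dong and Qiao \cite{DQ} showed that the fiber entropy of a product measure is the entropy of the mean element of the action. Without commutativity there is in general no common Oseledets splitting, and there are no common invariant foliations.

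\begin{question}
Is there one set of weights, depending only on $\mu$, which gives the entropy of every random action having $\mu$ as an invariant measure?
\end{question}

By a \emph{subbundle} we mean a measurable field of subspaces $V(x)\subset T_xM$, defined $\mu$-a.e., whose dimension may vary. Suppose that $V$ is invariant under the generators with $\nu_i>0$. We write $\Lambda^+(f,V)$ for the sum of the positive Lyapunov exponents of $Df^n_\omega|_V$, counted with multiplicity and integrated against $\PP\times\mu$. We denote by $\underline d_\mu(x)$ and $\overline d_\mu(x)$ the lower and upper local dimensions of $\mu$.

\begin{theorem}\label{T1}
Let $\mu$ be any Borel probability measure on $M$. There is a family of subbundles $W^\theta$, $0\le\theta\le1$, decreasing in $\theta$, with the following properties.

(1) If $g:M\to M$ is a $C^1$ local diffeomorphism with $g_*\mu\ll\mu$, then $Dg(x)W^\theta(x)=W^\theta(gx)$ for $\mu$-a.e.\ $x$ and all $\theta$.

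(2) For $\mu$-a.e.\ $x$ we have $\underline d_\mu(x)\le\int_0^1\dim W^\theta(x)\,d\theta\le\overline d_\mu(x)$. In particular, if $\mu$ is absolutely continuous, then $W^\theta=TM$ for all $\theta<1$.

(3) For every $C^{1+\beta}$ random action $f$ such that $\mu$ is $f$-invariant,
\begin{equation}\label{main}
h_\mu(f)=\int_0^1\Lambda^+(f,W^\theta)\,d\theta .
\end{equation}
If $f$ is only $C^1$, then (\ref{main}) holds with ``$\le$'' in place of ``$=$''.
\end{theorem}

The family $W^\theta$ is fixed before the generators and $\PP$ are chosen. No ergodicity or hyperbolicity is assumed. Formula (\ref{zhu}) and its version for singular measures are special cases (Corollary \ref{abelian}). The construction involves a choice of scales, and we do not claim that the family is unique.

The proof also gives a formula for the Furstenberg entropy of finitely supported $C^1$ random walks (Proposition \ref{furst}). For such walks it yields the Ruelle-type bound that is proved in \cite{BRH} in class $C^{1+\beta}$ and expected there in class $C^1$.

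The proof uses no invariant manifolds. We first average over scales the logarithm of the mass of a small convex body, in the spirit of the local entropy averages of Hochman and Shmerkin \cite{HS}. This gives a supermodular function on the subspaces of $T_xM$, and $W^\theta$ is its Harder--Narasimhan filtration \cite{HN}. We then show that entropy can be read from one transition between very small cubes. For this we use a Markov approximation, as Froyland \cite{Fr} did in the uniformly hyperbolic case, together with pseudo-orbits in a Pesin set, as in Katok \cite{Ka}, and Ma\~n\'e's partition \cite{Ma}. This step was suggested by the counting argument of Barreira, Pesin and Schmeling \cite{BPS} and by the use of conditionally independent copies in information theory, as in \cite{KRV}.

\subsection{Random actions of amenable and nilpotent groups}

A feature of (\ref{zhu}) is that it is explicit in the frequencies $\nu_i$. This cannot be expected for general groups, where the exponents are those of a random matrix product.

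\begin{question}
For which noncommutative groups is the entropy still given by such an explicit formula?
\end{question}

In Section 4 we deduce the following from Theorem \ref{T1}.

\begin{theorem}\label{T2}
Let $G$ be a finitely generated amenable group of $C^{1+\beta}$ diffeomorphisms of $M$, and let $\mu$ be invariant and ergodic under $G$. There are numbers $\theta_1,\dots,\theta_d\in[0,1]$ and homomorphisms $\chi_1,\dots,\chi_d:G\to\R$ such that
\begin{equation}\label{amen}
h_\mu(f)=\sum_{j=1}^d\theta_j\Big(\sum_{i=1}^k\nu_i\chi_j(f_i)\Big)^+
\end{equation}
in each of the following cases.

(1) The maps $f_1,\dots,f_k$ generate $G$, and $\PP$ is Bernoulli with all $\nu_i>0$.

(2) The group $G$ is nilpotent, $f_1,\dots,f_k\in G$ are arbitrary, and $\PP$ is ergodic.

Moreover, if $G$ is nilpotent, then $\chi_1(g),\dots,\chi_d(g)$ are the Lyapunov exponents of $g$, and
$$h_\mu(gg')\le h_\mu(g)+h_\mu(g')\qquad\text{for all }g,g'\in G.$$
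\end{theorem}

The last inequality extends Hu's theorem from abelian to nilpotent groups. Example \ref{sharp} shows that neither hypothesis on $G$ can be dropped.

\section{The filtration associated with a measure}

In this section $\mu$ is an arbitrary Borel probability measure on $M$. The letter $C$ denotes constants which depend only on $D$.

A \emph{body} in a vector space is a compact convex symmetric set with nonempty interior. The distance between bodies is
$$\dist(K,K')=\inf\{a\ge0:e^{-a}K\subset K'\subset e^aK\}.$$
Let $B$ be the unit ball of $\R^D$ and $B_x=B\cap T_xM$. A \emph{grid} for a body $K\subset\R^D$ is a lattice tiling by translates of a parallelepiped at distance at most $\log(2D)$ from $K$. Grids exist by John's theorem. We write $\cP_t$ for the standard partition into cubes of side $e^{-t}$, which is a grid for $e^{-t}B$.

\begin{lemma}\label{grid}
For a compactly supported probability measure $\rho$ on $\R^D$, put $I_\rho(K)=-\int\log\rho(x+K)\,d\rho(x)$. Then

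(1) $|I_\rho(K)-H_\rho(\cQ)|\le C$ for every grid $\cQ$ for $K$;

(2) $I_\rho(K')-I_\rho(K)\le\log(\vol K/\vol K')+C$ if $K'\subset K$;

(3) $I_\rho(K\cap K')+I_\rho(K+K')\le I_\rho(K)+I_\rho(K')+C$.
\end{lemma}

\begin{proof}
(1) Subdividing every tile into boundedly many pieces changes $H_\rho(\cQ)$ by at most $C$. So we may assume $\cQ(x)\subset x+K$ for all $x$. The sets $Q+K$, $Q\in\cQ$, have bounded overlap, and Jensen's inequality gives
$$
0\le H_\rho(\cQ)-I_\rho(K)\le\sum_Q\rho(Q)\log\frac{\rho(Q+K)}{\rho(Q)}\le\log\sum_Q\rho(Q+K)\le C.
$$

(2) A tile for $K$ meets at most $C\vol K/\vol K'$ tiles for $K'$. Now use (1).

(3) Let $\cQ,\cQ',\cQ_\cap,\cQ_+$ be grids for $K,K',K\cap K',K+K'$. An atom of $\cQ\vee\cQ'$ meets at most $C$ tiles of $\cQ_\cap$. A tile of $\cQ$ or $\cQ'$ meets at most $C$ tiles of $\cQ_+$. So (3) follows from (1) and
$$
H_\rho(\cQ\vee\cQ'\vee\cQ_+)+H_\rho(\cQ_+)\le H_\rho(\cQ\vee\cQ_+)+H_\rho(\cQ'\vee\cQ_+).
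$$
\end{proof}

\begin{lemma}\label{tails}
Let $\phi_x(t)=-\log\mu(x+e^{-t}B)$. Then $\sup_{t\ge1}\phi_x(t)/t$ is $\mu$-integrable, and $\phi_x(t+1)-\phi_x(t)=o(t)$ for $\mu$-a.e.\ $x$.
\end{lemma}

\begin{proof}
Since $\phi_x$ is monotone, it suffices to consider integers $t=n$. The manifold is covered by $O(e^{Dn})$ cubes of diameter $e^{-n}$. If $\phi_x(n)>s$, the cube containing $x$ has measure less than $e^{-s}$. Hence $\mu\{\phi_x(n)>(D+u)n\}=O(e^{-un})$, and summing over $n$ proves the first assertion.

Using a grid of cubes $Q$ of diameter $e^{-n-1}$, we get
$$\int e^{\phi_x(n+1)-\phi_x(n)}d\mu\le\sum_Q\mu(Q+e^{-n}B)\le C.$$
By the Borel--Cantelli lemma, $\phi_x(n+1)-\phi_x(n)\le2\log n$ for large $n$.
\end{proof}

For $R\ge1$ and a body $K\subset\R^D$, let
$$
F^R_x(K)=\frac1R\int_0^R\log\frac{\mu(x+e^{-t}K)}{\mu(x+e^{-t}B)}\,dt .
$$
Replacing $K$ by $e^aK$ translates the variable $t$ in the numerator. The difference of the two integrals therefore reduces to two intervals of length $|a|$, at the ends of $[0,R]$. By Lemma \ref{tails}, for a.e.\ $x$ and all $K$ and $a$,
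\begin{equation}\label{shift}
F^R_x(e^aK)-F^R_x(K)=a\,\phi_x(R)/R+o(1)\qquad(R\to\infty).
\end{equation}
The same computation and monotonicity give
\begin{equation}\label{dom}
|F_x^R(K)|\le a\,\phi_x(R+a)/R\qquad\text{if }\dist(K,B)\le a .
\end{equation}
The right side of (\ref{dom}) has an integrable majorant independent of $R$.

Fix a countable dense family $\mathcal K_0$ of bodies containing $B$ and $eB$. Koml\'os' theorem \cite{Ko} says that a bounded sequence in $L^1$ has a subsequence all of whose subsequences converge a.e.\ in the Ces\`aro sense. By a diagonal argument there are $R_j\to\infty$ such that, with the notation
$$
\Lim\psi(t)=\lim_{n\to\infty}\frac1n\sum_{j=1}^n\frac1{R_j}\int_0^{R_j}\psi(t)\,dt,
$$
the limit
\begin{equation}\label{F}
F_x(K)=\Lim\log\frac{\mu(x+e^{-t}K)}{\mu(x+e^{-t}B)}
\end{equation}
exists for a.e.\ $x$ and all $K\in\mathcal K_0$. We fix $(R_j)$ from now on. By (\ref{shift}),
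\begin{equation}\label{delta}
\delta(x):=F_x(eB)=\lim_{n\to\infty}\frac1n\sum_{j=1}^n\frac{\phi_x(R_j)}{R_j}\in[\underline d_\mu(x),\overline d_\mu(x)].
\end{equation}
By (\ref{shift}), monotonicity and density, the limit (\ref{F}) then exists for all bodies $K$, and $F_x(e^aK)=F_x(K)+a\delta(x)$.

Let $K$ be a body in $T_xM$, and let $\tilde K\subset\R^D$ be a body with $\tilde K\cap T_xM=K$. We call a decreasing family of Borel sets $S_t\subset M$ \emph{tangent} to $K$ at $x$ if, for each $a>0$ and all large $t$,
$$
M\cap(x+e^{-t-a}\tilde K)\subset S_t\subset x+e^{-t+a}\tilde K .
$$
This does not depend on $\tilde K$, because the direction of $y-x$ approaches $T_xM$ as $y\to x$ in $M$. Letting $a\to0$, we find for such a family
\begin{equation}\label{tangent}
F_x(\tilde K)=\Lim\log\frac{\mu(S_t)}{\mu(x+e^{-t}B)} .
\end{equation}
Thus $F_x(\tilde K)$ depends only on $K$, and we denote it by $F_x(K)$.

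\begin{proposition}\label{PF}
For $\mu$-a.e.\ $x$ and all bodies $K,K'\subset T_xM$:

(1) $F_x$ is increasing, $F_x(B_x)=0$ and $F_x(e^aK)=F_x(K)+a\delta(x)$, where $0\le\delta(x)\le d$. Hence $|F_x(K)-F_x(K')|\le d\dist(K,K')$.

(2) $F_x(K)-F_x(K')\le\log(\vol K/\vol K')+C$ if $K'\subset K$.

(3) $F_x(K\cap K')+F_x(K+K')\ge F_x(K)+F_x(K')-C$.

\noindent Further, let $g:M\to M$ be a $C^1$ local diffeomorphism.

(4) If $g_*\mu\ll\mu$, then for $\mu$-a.e.\ $x$ and all bodies $K,K'\subset T_xM$,
$$F_{gx}(Dg(x)K)-F_{gx}(Dg(x)K')=F_x(K)-F_x(K').$$

(5) There is a function $\epsilon_g$ with $|\epsilon_g|\le C$ such that
$$-\int F_x\big(B_x\cap Dg(x)^{-1}B_{gx}\big)d\mu(x)=\Lim\big[H_\mu(g^{-1}\cP_t\mid\cP_t)+\epsilon_g(t)\big].$$
\end{proposition}

\begin{proof}
Let $\rho\ll\mu$ be a probability measure. The Besicovitch differentiation theorem holds for the balls of any norm on $\R^D$ \cite[2.8--2.9]{Fe}. So for $\rho$-a.e.\ $x$ and all $K\in\mathcal K_0$,
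$$\frac{\rho(x+e^{-t}K)}{\mu(x+e^{-t}K)}\longrightarrow\frac{d\rho}{d\mu}(x)\in(0,\infty).$$
Therefore, for $\rho$-a.e.\ $x$, (\ref{F}) remains true with $\rho$ in place of $\mu$ on the right side. This holds first for $K\in\mathcal K_0$, and then for all $K$ by monotonicity. We call this fact \emph{locality}. By (\ref{dom}) for $\rho$ and dominated convergence,
$$
\int F_x(K)\,d\rho(x)=\Lim\big[I_\rho(e^{-t}B)-I_\rho(e^{-t}K)\big].
$$

Take for $\rho$ the normalized restriction of $\mu$ to a set of positive measure. By Lemma \ref{grid}, inequalities (2) and (3) for fixed bodies in $\R^D$ hold on average over every such set. So they hold a.e., and by density and continuity they hold for all bodies at once. For bodies in $T_xM$, take products with the unit ball of the normal space. Applying (2) to $e^aB_x\supset B_x$ and letting $a\to\infty$ gives $\delta(x)\le d$. The rest of (1) is already known.

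For (4), cover $M$ by finitely many open sets $U$ on which $g$ is injective, and apply locality to the normalization of $g_*(\mu|_U)$. Let $x\in U$, and let $\tilde K\subset\R^D$ have trace $Dg(x)K$ on $T_{gx}M$. Then the sets $U\cap g^{-1}(gx+e^{-t}\tilde K)$ are tangent to $K$ at $x$. Now (4) follows from (\ref{tangent}), applied to $K$ and to $K'$.

For (5), the sets
$$S_t(x)=\{y\in M:|y-x|\le e^{-t},\ |gy-gx|\le e^{-t}\}$$
are tangent to $B_x\cap Dg(x)^{-1}B_{gx}$. As $g$ is Lipschitz, they lie between balls of radii comparable to $e^{-t}$, so (\ref{dom}) allows us to integrate (\ref{tangent}). The left side of (5) is therefore
$$\Lim\big[I_{\mu_g}(e^{-t}(B\times B))-I_\mu(e^{-t}B)\big],$$
where $\mu_g$ is the image of $\mu$ under $x\mapsto(x,gx)\in\R^{2D}$. It remains to apply Lemma \ref{grid}(1) in $\R^{2D}$ and in $\R^D$.
\end{proof}

Fix a point $x$ at which (1)--(3) hold. Given a splitting $T_xM=E_1\oplus\cdots\oplus E_p$ and $r\in\R^p$, put
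\begin{equation}\label{flat}
K(r)=\sum_{j=1}^pe^{r_j}(B\cap E_j),\qquad\Phi(r)=F_x(K(r)).
\end{equation}
Write $\vee$ and $\wedge$ for the coordinatewise maximum and minimum. For $S\subset\{1,\dots,p\}$ let $\mathbf 1_S$ be its indicator vector, and let $\mathbf 1=(1,\dots,1)$. Since $K(r)\cap K(r')=K(r\wedge r')$ and $K(r)+K(r')\subset2K(r\vee r')$, we have
\begin{equation}\label{super}
\Phi(r\vee r')+\Phi(r\wedge r')\ge\Phi(r)+\Phi(r')-C,\qquad\Phi(r+a\mathbf 1)=\Phi(r)+a\delta(x).
\end{equation}

\begin{lemma}\label{dimfun}
For every subspace $V\subset T_xM$ the limit
$$\delta_x(V)=\lim_{a\to\infty}\frac1aF_x\big(B_x+e^a(B\cap V)\big)$$
exists. The function $\delta_x$ is upper semicontinuous, $\delta_x(0)=0$, $\delta_x(T_xM)=\delta(x)$, and
\begin{gather}
0\le\delta_x(V')-\delta_x(V)\le\dim V'-\dim V\qquad\text{if }V\subset V',\label{d1}\\
\delta_x(V+V')+\delta_x(V\cap V')\ge\delta_x(V)+\delta_x(V').\label{d2}
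\end{gather}
For every splitting, $\Phi(a\mathbf 1_S)/a\to\delta_x(E_S)$ as $a\to\infty$, where $E_S=\bigoplus_{j\in S}E_j$.
\end{lemma}

\begin{proof}
For $a\ge0$ the body $K(a\mathbf 1_S)$ stays at bounded distance from $B_x+e^a(B\cap E_S)$. So the limit may be computed in any splitting which has $V$ as a partial sum.

Take the orthogonal splitting $V\oplus V^\perp$ and put $\psi_V(a)=\Phi(a,0)$, so that $\psi_V(0)\ge0$. For $a,b\ge0$, (\ref{super}) with $r=(a+b,0)$ and $r'=(b,b)$ gives
$$\psi_V(a+b)\le\psi_V(a)+\psi_V(b)+C.$$
By subadditivity the limit exists and equals $\inf_{a>0}(\psi_V(a)+C)/a$. This is an infimum of continuous functions of $V$.

Inequality (\ref{d1}) follows from Proposition \ref{PF}(1),(2). For (\ref{d2}), choose a splitting which has both $V$ and $V'$ as partial sums, and use (\ref{super}).
\end{proof}

For $\theta\ge0$ let $\delta_x^\theta(V)=\delta_x(V)-\theta\dim V$. This function attains its maximum, by semicontinuity. It also satisfies (\ref{d2}), so a sum of two maximizers is a maximizer.

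\begin{definition}\label{defW}
$W^\theta(x)$ is the largest subspace of $T_xM$ which maximizes $\delta^\theta_x$.
\end{definition}

The function $(x,V)\mapsto\delta_x(V)$ is Borel over a set of full measure. Hence $W^\theta$ is $\mu$-measurable, by the measurable projection theorem.

\begin{proposition}\label{HN}
The spaces $W^\theta(x)$ decrease with $\theta$. For every subspace $V\subset T_xM$,
$$
\delta_x(V)\le\int_0^1\dim\big(V\cap W^\theta(x)\big)\,d\theta,
$$
with equality for $V=T_xM$.
\end{proposition}

\begin{proof}
We omit $x$. By (\ref{d1}), $W^0$ is the whole space and $W^\theta=0$ for $\theta>1$. Let $\theta<\theta'$, $W=W^\theta$ and $W'=W^{\theta'}$. Then
$$
\delta^\theta(W+W')-\delta^\theta(W)\ge\delta^\theta(W')-\delta^\theta(W\cap W')\ge\delta^{\theta'}(W')-\delta^{\theta'}(W\cap W')\ge0.
$$
So $W+W'$ maximizes $\delta^\theta$, and $W'\subset W$.

Put $V_\theta=V\cap W^\theta$. By (\ref{d2}) and the maximality of $W'$,
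$$
\delta(V_\theta)-\delta(V_{\theta'})\le\delta(V_\theta+W')-\delta(W')\le\theta'(\dim V_\theta-\dim V_{\theta'}).
$$
Sum this over $\theta=l/n$, $\theta'=(l+1)/n$, $0\le l\le n$. We get $\delta(V)\le\frac1n\sum_{l=0}^n\dim V_{l/n}$, and we let $n\to\infty$.

Finally, the maximality of $W$ gives $\delta(W)-\delta(W')\ge\theta(\dim W-\dim W')$. The same summation yields the reverse inequality for the whole space.
\end{proof}

\begin{lemma}\label{linear}
Suppose that $W^\theta(x)=\bigoplus_j(W^\theta(x)\cap E_j)$ for almost every $\theta$, and put $\gamma_j=\int_0^1\dim(W^\theta(x)\cap E_j)\,d\theta$. Then for every $r\in\R^p$,
$$\limsup_{n\to\infty}\frac1n\Phi(nr)\le\langle\gamma,r\rangle .$$
\end{lemma}

\begin{proof}
We decompose $r$ into level sets, as for the Lov\'asz extension of a set function \cite{Lo}. Relabel so that $r_1\ge\cdots\ge r_p$. By (\ref{super}) with $r'=c\mathbf 1$,
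$$\Phi(r)\le\Phi((r-c\mathbf 1)^+)+\Phi(r\wedge c\mathbf 1)+O(1),$$
uniformly in $r$ and $c$. Apply this to $nr$ with $c=nr_2,\dots,nr_p$ in turn. This gives
$$
\Phi(nr)\le\sum_{j<p}\Phi\big(n(r_j-r_{j+1})\mathbf 1_{\{1,\dots,j\}}\big)+nr_p\delta(x)+O(1).
$$
By Proposition \ref{HN}, $\delta_x(E_1\oplus\cdots\oplus E_j)\le\gamma_1+\cdots+\gamma_j$, with equality for $j=p$. Divide by $n$, use Lemma \ref{dimfun}, and sum by parts.
\end{proof}

\section{An entropy formula for $C^{1+\beta}$ random actions}

We begin with two consequences of Theorem \ref{T1} and an example.

\begin{remark}
(1) Suppose that the $C^1$ diffeomorphisms preserving $\mu$ have no common invariant subbundle other than $0$ and $TM$. Then each $W^\theta$ is $0$ or $TM$. So there is one constant $\theta_0$ such that $h_\mu(f)=\theta_0\Lambda^+(f,TM)$ for all the $C^{1+\beta}$ systems in Theorem \ref{T1}(3).

(2) For any $\mu$, the function $g\mapsto h_\mu(g)$ on the $C^{1+\beta}$ diffeomorphisms preserving $\mu$ is upper semicontinuous in the $C^1$ topology. Indeed, let $J^+(L)$ be the product of the singular values of $L$ which exceed $1$. By (\ref{main}) and subadditivity,
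$$h_\mu(g)=\inf_n\frac1n\int_0^1\!\!\int_M\log J^+(Dg^n|_{W^\theta})\,d\mu\,d\theta,$$
and $W^\theta$ does not depend on $g$.
\end{remark}

\begin{example}
Let $A\in SL(2,\Z)$ be hyperbolic with exponents $\pm\lambda$. Let $\mu_0$ be an ergodic measure for $A$ with entropy $\theta_0\lambda$, where $0<\theta_0<1$. The measure $\mu=\mathrm{Leb}\times\mu_0$ on $\mathbb T^2\times\mathbb T^2$ is preserved by the nonamenable group of maps
$$(x,y)\mapsto(Sx+\varphi(y),A^ny),\qquad S\in SL(2,\Z),\ n\in\Z,\ \varphi\text{ smooth}.$$
Apply Theorem \ref{T1} to $A^{\pm1}\times\mathrm{id}$ and $\mathrm{id}\times A^{\pm1}$. It shows that $W^\theta=\R^4$ for $\theta<\theta_0$, and $W^\theta=\R^2\times\{0\}$ for $\theta_0<\theta<1$. The latter bundle has no invariant complement. So the filtration cannot in general be replaced by a splitting.
\end{example}

For the rest of this section, $f$ is a $C^1$ random action and $\mu$ is $f$-invariant. Then $(f_i)_*\mu\ll\mu$ whenever $\nu_i>0$. Let $(\hat M,m,T)$ be the natural extension of $(\Omega\times M,\PP\times\mu,\Psi)$. Its points are the sequences $z=(\omega_n,x_n)_{n\in\Z}$ with $x_{n+1}=f_{\omega_n}(x_n)$, and $T$ is the shift. Under $m$, the point $x_0$ has law $\mu$ and is independent of $(\omega_n)_{n\ge0}$. The Abramov--Rokhlin formula reads
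\begin{equation}\label{AR}
h_m(T)=h_{\PP\times\mu}(\Psi)=h_{\PP}(\sigma)+h_\mu(f).
\end{equation}

Let $A^n(z):T_{x_0}M\to T_{x_n}M$, $n\in\Z$, be the derivative cocycle. Let $\bigoplus_jE_j(z)$ be its Oseledets splitting, with exponents $\lambda(z)=(\lambda_j(z))_j$.

The number $\delta_x(V)$ is unchanged if we add a constant to $F_x$ or move the bodies by a bounded distance. So Proposition \ref{PF}(4) gives $\delta_{gx}(Dg(x)V)=\delta_x(V)$, and hence
\begin{equation}\label{equiv}
Dg(x)W^\theta(x)=W^\theta(gx)\quad\text{for $\mu$-a.e.\ $x$ and all $\theta$, if }g_*\mu\ll\mu .
\end{equation}
In particular $W^\theta$ is invariant under the cocycle. Apply Oseledets' theorem to $W^\theta$ for rational $\theta$. Since $\theta\mapsto W^\theta(x_0)$ has finitely many jumps, the hypothesis of Lemma \ref{linear} holds for the splitting $\bigoplus_jE_j(z)$, for $m$-a.e.\ $z$. Let $\gamma(z)$ be the corresponding vector. Then
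\begin{equation}\label{rhs}
\int\langle\gamma,\lambda^+\rangle\,dm=\int_0^1\Lambda^+(f,W^\theta)\,d\theta .
\end{equation}

\begin{lemma}\label{growth}
Let $K_n(z)=A^n(z)^{-1}B_{x_n}$. As $n\to+\infty$, almost everywhere and in $L^1(m)$,
$$
\frac1nF_{x_0}(K_n)\to-\langle\gamma,\lambda\rangle,\qquad\frac1nF_{x_0}(B_{x_0}\cap K_n)\to-\langle\gamma,\lambda^+\rangle .
$$
\end{lemma}

\begin{proof}
Both sequences are uniformly bounded by Proposition \ref{PF}(1), so we only need a.e.\ convergence. Put $c_n(z)=F_{x_0}(K_n(z))$. By Proposition \ref{PF}(4), $c_{n+l}=c_n+c_l\circ T^n$ for all $n,l\in\Z$. By Birkhoff's theorem, $c_n/n$ has the same limit $c(z)$ as $n\to+\infty$ and as $n\to-\infty$.

Use (\ref{flat}) with the Oseledets splitting. The angles between Oseledets spaces decay subexponentially along orbits, so $\dist(K_n,K(-n\lambda))=o(|n|)$. Therefore
$$\Phi(-n\lambda)/n\to c,\qquad\Phi(n\lambda)/n\to-c\qquad(n\to+\infty).$$
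Lemma \ref{linear} with $r=\mp\lambda$ gives $c\le-\langle\gamma,\lambda\rangle$ and $-c\le\langle\gamma,\lambda\rangle$. This proves the first assertion.

Next, $B_{x_0}\cap K_n$ is at distance $o(n)$ from $K(-n\lambda^+)$. Write $\lambda=\lambda^+-\lambda^-$. By (\ref{super}) with $r=-n\lambda$ and $r'=0$, and by Lemma \ref{linear},
$$
\Phi(-n\lambda^+)\ge\Phi(-n\lambda)-\Phi(n\lambda^-)-O(1)\ge-n\langle\gamma,\lambda^+\rangle-o(n).
$$
Lemma \ref{linear} with $r=-\lambda^+$ gives the opposite bound.
\end{proof}

To relate this to entropy, we put
$$
a_N(t)=\int H_\mu\big((f^N_\omega)^{-1}\cP_t\mid\cP_t\big)\,d\PP(\omega).
$$
By independence, $a_N(t)$ is the conditional entropy under $m$ of the cube $\cP_t(x_N)$, given $\cP_t(x_0)$ and $\omega_0,\dots,\omega_{N-1}$. The next proposition is the only place where H\"older continuity of the derivative is used.

\begin{proposition}\label{markov}
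If $f$ is $C^{1+\beta}$, then $\displaystyle\limsup_{N\to\infty}\frac1N\sup_{t\ge0}a_N(t)\le h_\mu(f)$.
\end{proposition}

\begin{proof}
Extend $A(z)=A^1(z)$ to $\R^D$ by letting it vanish on the normal space at $x_0$. Choose $L_0\ge2$ which bounds $\|A\|$ and the Lipschitz constants of the generators, and such that
$$|f_{\omega_0}(y)-f_{\omega_0}(x_0)-A(z)(y-x_0)|\le L_0|y-x_0|^{1+\beta}\qquad(y\in M).$$
Telescoping, we obtain with $L=2L_0^2$
\begin{equation}\label{taylor}
|f^n_\omega(y)-f^n_\omega(x_0)-A^n(z)(y-x_0)|\le L^n|y-x_0|^{1+\beta}\qquad(y\in M,\ n\ge1).
\end{equation}

\emph{A Pesin set and two partitions.} Fix $\varepsilon\in(0,1)$. Choose $\kappa\in(0,\varepsilon)$ so small that the invariant set of regular points with no exponent in $(0,3\kappa]$ has measure greater than $1-\varepsilon$. At such a point $z$, decompose $w\in\R^D$ as $w^u+w^s$. Here $w^u$ lies in the sum of the $E_j$ with $\lambda_j>0$, and $w^s$ lies in the sum of the other $E_j$ and the normal space. The seminorms
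$$
u_z(w)=\sup_{n\ge0}e^{3\kappa n}|A^{-n}(z)w^u|,\qquad s_z(w)=\sup_{n\ge0}e^{-\kappa n}|A^n(z)w^s|,
$$
where $A^0$ is the identity of $\R^D$, are finite and satisfy
\begin{equation}\label{norms}
|w|\le u_z(w)+s_z(w),\quad u_{Tz}(A(z)w)\ge e^{3\kappa}u_z(w),\quad s_{Tz}(A(z)w)\le e^{\kappa}s_z(w).
\end{equation}
Choose $\ell$ so large that the set $\Gamma$ of those $z$ with $u_z+s_z\le\ell|\cdot|$ has measure greater than $1-\varepsilon$. Choose $\eta>0$ with $6\eta<1-e^{-\kappa}$.

By the Arzel\`a--Ascoli theorem there is a finite partition $\cR$ of $\hat M$, with $\hat M\setminus\Gamma$ as one atom, such that
\begin{equation}\label{close}
|u_z(w)-u_{z'}(w)|\le\eta|w|,\qquad|s_z(w)-s_{z'}(w)|\le\eta|w|
\end{equation}
whenever $z,z'\in\Gamma$ lie in the same atom.

Let $\tau$ be the first return time to $\Gamma$. Following Ma\~n\'e \cite{Ma}, let $\xi$ be the countable partition of $\hat M$ which records $\omega_0$, records whether $z\in\Gamma$, and for $z\in\Gamma$ also records $n=\tau(z)$ and the cell containing $x_0$ in a cubic grid with cells of diameter $(\eta\ell^{-1}L^{-n})^{1/\beta}$. The set $\{\tau=n\}$ is cut into $e^{O(n)}$ pieces, and $\int_\Gamma\tau\,dm\le1$ by Kac's lemma. Hence $H_m(\xi)<\infty$. None of these choices depends on $N$ or $t$.

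\emph{A random pseudo-orbit.} Fix $N$ and $t$. Let $\Delta=\sqrt De^{-t}$ be the diameter of the cubes of $\cP_t$. Let $\mathcal S$ be the partition of $\hat M$ which records the atom of $\cR$ and the cube $\cP_t(x_0)$.

Define a process $(z_n)_{n\ge0}$ as follows. The point $z_0$ has law $m$. We put $z_n=Tz_{n-1}$, except when $N$ divides $n$ and $Tz_{n-1}\in\Gamma$. In that case $z_n$ is drawn afresh from $m$ conditioned on the atom $\mathcal S(Tz_{n-1})$. Every $z_n$ has law $m$, and $(z_{jN})_{j\ge0}$ is a stationary Markov chain.

Let $y_n\in M$ be the coordinate $x_0$ of $z_n$. Let $U_j$ be the word $\omega_0\cdots\omega_{N-1}$ of $z_{jN}$, and put
$$
Y_j=\big(\xi(z_{jN}),\dots,\xi(z_{jN+N-1})\big),\qquad Z_j=\cP_t(y_{jN}),\qquad X_j=(U_j,Z_{j+1}).
$$
Resampling does not change the cube, so $X_j$ is a function of $z_{jN}$. Also $U_j$ is a function of $Y_j$. Given $Z_0$, the variable $X_0$ takes at most $e^{C_1N}$ values, where $C_1$ depends only on $k$, $D$ and $L_0$. Let $h(X)$ be the entropy rate of the stationary process $(X_j)$.

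\medskip
\emph{Claim 1.} $h(X)\ge Nh_{\PP}(\sigma)+a_N(t)-\log\#\cR-\varepsilon C_1N$.

\emph{Proof of Claim 1.} Conditioning on $z_0,z_N,\dots,z_{(j-1)N}$ instead of $X_0,\dots,X_{j-1}$ can only lower the entropy of $X_j$. Thus
$$
h(X)\ge\sum_{S\in\mathcal S,\ S\subset\Gamma}m(S)H_{m(\cdot|S)}(X_0)\ge H(X_0\mid\mathcal S)-\varepsilon C_1N .
$$
Moreover $H(X_0\mid\mathcal S)\ge H(X_0\mid Z_0)-\log\#\cR$. Since $U_0$ and $Z_0$ are independent,
$$H(X_0\mid Z_0)=H(U_0)+a_N(t)\ge Nh_{\PP}(\sigma)+a_N(t).$$
This proves Claim 1.

\medskip
\emph{Claim 2.} $H(Z_1\mid Z_0,Y_0,Y_1,\dots)\le C_2+2D\kappa N+2\varepsilon C_1N$, where $C_2$ does not depend on $N$ or $t$.

\emph{Proof of Claim 2.} By recurrence, almost every path with $z_0\in\Gamma$ visits $\Gamma$ infinitely often. Take two such paths $(z_n)$ and $(z'_n)$ with the same $Z_0$ and the same $Y_j$ for all $j\ge0$. They use the same generators, and they visit $\Gamma$ at the same times $0=n_0<n_1<\cdots$. Jumps occur only inside $\Gamma$. So $\tau_i=n_{i+1}-n_i$ is the return time of $z_{n_i}$, and $z_{n_{i+1}}$ lies in the atom $\mathcal S(T^{\tau_i}z_{n_i})$. The same holds for the second path. Put
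$$
w_i=y'_{n_i}-y_{n_i},\quad u_i=u_{z_{n_i}}(w_i),\quad s_i=s_{z_{n_i}}(w_i),\quad b_i=\max\{u_i,s_i,2\ell\Delta/\eta\}.
$$
Then $|w_i|\le2b_i$, and the sequence $(b_i)$ is bounded.

The definition of $\xi$ gives $L^{\tau_i}|w_i|^\beta\le\eta/\ell$. By (\ref{taylor}),
$$
w_{i+1}=A^{\tau_i}(z_{n_i})w_i+e_i,\qquad\ell|e_i|\le\eta|w_i|+2\ell\Delta\le3\eta b_i .
$$
Evaluate the two seminorms at $T^{\tau_i}z_{n_i}\in\Gamma$ using (\ref{norms}), and then pass to $z_{n_{i+1}}$ using (\ref{close}). We get
\begin{equation}\label{rec}
u_{i+1}\ge e^{3\kappa\tau_i}u_i-3\eta(b_i+b_{i+1}),\qquad s_{i+1}\le e^{\kappa\tau_i}s_i+3\eta(b_i+b_{i+1}).
\end{equation}

Suppose that $b_{i+1}>e^{2\kappa\tau_i}b_i$ for some $i$. Then $b_{i+1}>2\ell\Delta/\eta$, and (\ref{rec}) gives $s_{i+1}\le(e^{-\kappa}+6\eta)b_{i+1}<b_{i+1}$. Hence $u_{i+1}=b_{i+1}$. The first inequality of (\ref{rec}) at the next visit now gives
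$$
b_{i+2}\ge\frac{e^{3\kappa\tau_{i+1}}-3\eta}{1+3\eta}\,b_{i+1}\ge(1-6\eta)e^{3\kappa\tau_{i+1}}b_{i+1}>e^{2\kappa\tau_{i+1}}b_{i+1}.
$$
By induction $b_i\to\infty$, which is impossible. Therefore $b_i\le e^{2\kappa n_i}b_0$ for all $i$.

As $|w_0|\le\Delta$, we have $b_0=2\ell\Delta/\eta$. So if also $z_N\in\Gamma$, then
$$|y'_N-y_N|\le(4\ell/\eta)e^{2\kappa N}\Delta.$$
The event $\{z_0,z_N\in\Gamma\}$ is determined by $Y_0,Y_1$ and has probability at least $1-2\varepsilon$. On this event, $Z_0$ and $(Y_j)$ leave at most $e^{C_2+2D\kappa N}$ possible values for $Z_1$. Off it, they leave at most $e^{C_1N}$. This proves Claim 2.

\medskip
For all $n$ and $q$, the chain rule and stationarity give
\begin{align*}
H(X_0,\dots,X_{n-1})&\le H(Y_0,\dots,Y_{n+q},Z_0,\dots,Z_n)\\
&\le(n+q+1)H(Y_0)+H(Z_0)+nH(Z_1\mid Z_0,Y_0,\dots,Y_q).
\end{align*}
Divide by $n$, let $n\to\infty$, and then let $q\to\infty$. With the two claims this yields, for every $t$,
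$$
Nh_{\PP}(\sigma)+a_N(t)\le H_m\Big(\bigvee_{i=0}^{N-1}T^{-i}\xi\Big)+\log\#\cR+C_2+(2D+3C_1)\varepsilon N .
$$
Since $H_m(\xi)<\infty$, the first term on the right is at most $Nh_m(T)+o(N)$. The proposition follows from (\ref{AR}), because $\varepsilon$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take the family of Definition \ref{defW}. Assertion (1) is (\ref{equiv}). Assertion (2) follows from (\ref{delta}) and the equality in Proposition \ref{HN}.

For (3), apply Proposition \ref{PF}(5) to the finitely many maps $f^N_\omega$ and average over $\omega$. We obtain
\begin{equation}\label{sandwich}
\liminf_{t\to\infty}a_N(t)-C\le-\int F_{x_0}(B_{x_0}\cap K_N)\,dm\le\limsup_{t\to\infty}a_N(t)+C .
\end{equation}
By Lemma \ref{growth} and (\ref{rhs}), the middle term divided by $N$ tends to the right side of (\ref{main}).

\emph{Step 1: the inequality ``$\le$'' for $C^1$ generators.} Let $\mathcal C_N$ be the partition of $\Omega$ into cylinders of length $N$. Condition first on the symbols, and then on the successive cubes $\cP_t(x_{jN})$. This gives
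$$h_{\PP\times\mu}(\Psi^N,\mathcal C_N\times\cP_t)\le Nh_{\PP}(\sigma)+a_N(t).$$
The partition $\mathcal C_N$ generates for $\sigma^N$, and the diameter of $\cP_t$ tends to zero. So the left side tends to $Nh_{\PP\times\mu}(\Psi)$ as $t\to\infty$. By (\ref{AR}), $Nh_\mu(f)\le\liminf_ta_N(t)$. Now divide the first inequality of (\ref{sandwich}) by $N$ and let $N\to\infty$.

\emph{Step 2: the inequality ``$\ge$'' for $C^{1+\beta}$ generators.} Divide the second inequality of (\ref{sandwich}) by $N$, let $N\to\infty$, and apply Proposition \ref{markov}.
\end{proof}

The first limit in Lemma \ref{growth} also computes an entropy. Recall that the Furstenberg entropy of a stationary measure is
$$h^F_\mu(f)=\sum_i\nu_i\int\log\frac{d(f_i)_*\mu}{d\mu}\,d(f_i)_*\mu.$$
Define $\Lambda(f,V)$ like $\Lambda^+(f,V)$, but with the sum of all the exponents.

\begin{proposition}\label{furst}
If the generators are $C^1$ diffeomorphisms, $\PP$ is Bernoulli and $\mu$ is $f$-invariant, then
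$$
h^F_\mu(f)=-\int_0^1\Lambda(f,W^\theta)\,d\theta\le\int\sum_{\lambda_j<0}|\lambda_j|\dim E_j\,dm .
$$
\end{proposition}

\begin{proof}
For $g=f^N_\omega$, the sets $g^{-1}(gx+e^{-t}B)$ are tangent to $Dg(x)^{-1}B_{gx}$, and $g$ is bi-Lipschitz. As in Proposition \ref{PF}(5), there is a function $\epsilon$ with $|\epsilon|\le C$ such that
$$
\int F_{x_0}(K_N)\,dm=\Lim\Big[H_\mu(\cP_t)-\int H_{(f^N_\omega)_*\mu}(\cP_t)\,d\PP+\epsilon(t)\Big].
$$
The difference of entropies is the mutual information of $\omega_0\cdots\omega_{N-1}$ and $\cP_t(x_N)$. As $t\to\infty$ it tends to the mutual information of this word and $x_N$. That equals $Nh^F_\mu(f)$, by the chain rule for Radon--Nikodym derivatives. Lemma \ref{growth} now gives $h^F_\mu(f)=-\int\langle\gamma,\lambda\rangle\,dm$, which is the stated formula. The inequality follows from $0\le\gamma_j\le\dim E_j$.
\end{proof}

\section{An application: entropy of random actions of amenable groups}

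Theorem \ref{T1} reduces the calculation of entropy to a question about linear cocycles. We first recover the commutative case, for which see \cite{Zhu1,Zhu2} and compare \cite{BRHW,DQ}.

Let $f_1,\dots,f_k$ be commuting $C^{1+\beta}$ diffeomorphisms preserving $\mu$. The higher rank Oseledets theorem \cite[Theorem 2.4]{BRHW}, applied on ergodic components, gives an invariant splitting $T_xM=\bigoplus_jE_j(x)$ such that, for $0\ne v\in E_j(x)$,
\begin{equation}\label{hr}
\log|D(f_1^{n_1}\cdots f_k^{n_k})(x)v|=\sum_in_i\lambda_{i,j}(x)+o\Big(\sum_i|n_i|\Big).
\end{equation}
Put $\gamma_j(x)=\int_0^1\dim(W^\theta(x)\cap E_j(x))\,d\theta$.

\begin{corollary}\label{abelian}
For every ergodic $\PP$,
$$
h_\mu(f)=\int_M\sum_j\gamma_j(x)\Big(\sum_{i=1}^k\nu_i\lambda_{i,j}(x)\Big)^+d\mu(x).
$$
If $\mu$ is absolutely continuous, then $\gamma_j=d_j$, which gives (\ref{zhu}).
\end{corollary}

\begin{proof}
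By the same theorem, each $W^\theta$ is the sum of its intersections with the $E_j$. By (\ref{hr}) and Birkhoff's theorem, the exponent of $Df^n_\omega$ on $E_j(x)$ is $\sum_i\nu_i\lambda_{i,j}(x)$. Substitute in (\ref{main}).
\end{proof}

For Theorem \ref{T2} we use three known facts. Let a finitely generated group $G$ act ergodically on a standard probability space, preserving the measure.

(a) If $G$ is amenable, every measurable cocycle into $GL(p,\R)$ is cohomologous to one with values in an amenable real algebraic subgroup $H$ \cite[Section 9.2]{Zi}. Such an $H$ has a subgroup $H^0$ of finite index which preserves a flag and a conformal structure on each successive quotient \cite{Mo}.

(b) If $f_1,\dots,f_k$ generate $G$ and $\PP$ is Bernoulli with all $\nu_i>0$, then the skew product is ergodic for the product measure \cite{Kak}.

(c) If $G$ is nilpotent, then its reduced first cohomology vanishes in every unitary representation without nonzero invariant vectors \cite{Gu}; see also \cite{Sh}. In particular, on any finite subset of $G$, a real additive $L^2$ cocycle of mean zero can be approximated in $L^2$ by coboundaries $v\circ g-v$, $v\in L^2$.

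\begin{proof}[Proof of Theorem \ref{T2}]
By ergodicity each $W^\theta$ has constant dimension. So these bundles, together with $0$, form a $G$-invariant flag $0=W_0\subset W_1\subset\cdots\subset W_q=TM$. Let $\vartheta_l$ be the length of the interval $\{\theta\in[0,1]:W^\theta\supset W_l\}$. The Lyapunov spectrum of a bundle is the union of the spectra of an invariant subbundle and of the quotient. Hence (\ref{main}) becomes
\begin{equation}\label{graded}
h_\mu(f)=\sum_{l=1}^q\vartheta_l\,\Lambda^+(f,W_l/W_{l-1}).
\end{equation}

Fix $l$ and apply (a) to the derivative cocycle on $W_l/W_{l-1}$. The reduced cocycle defines an action of $G$ on $M\times H/H^0$ which preserves the product of $\mu$ and the uniform measure. Let $\tilde\mu$ be an ergodic component; it projects to $\mu$. Over the point $(x,hH^0)$, take the image under $h$ of the flag and conformal structures in (a). In this way the lift of $W_l/W_{l-1}$ acquires an invariant measurable flag, with an invariant measurable conformal structure on each quotient $Q$.

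Let $p=\dim Q$, and put
$$c(g,\tilde x)=\frac1p\log\big|\det Dg|_{Q(\tilde x)}\big|,\qquad\chi(g)=\int c(g,\tilde x)\,d\tilde\mu(\tilde x),$$
the determinant being taken in the metrics induced from $M$. Then $c$ is an additive cocycle, bounded for each $g$, and so $\chi$ is a homomorphism.

Almost every orbit of the skew product returns infinitely often to a set where the conformal structure has bounded eccentricity. Thus the $p$ exponents on $Q$ coincide, and they equal $\lim_nc(f^n_\omega,\tilde x)/n$. We claim that this limit is $\sum_i\nu_i\chi(f_i)$ almost everywhere.

In case (1) this follows from (b) and Birkhoff's theorem. In case (2), given $\varepsilon>0$, fact (c) provides $v\in L^2(\tilde\mu)$ with
$$\|c(f_i,\cdot)-\chi(f_i)-(v\circ f_i-v)\|_2\le\varepsilon\qquad(1\le i\le k).$$
Hence $\|c(f^n_\omega,\cdot)-\chi(f^n_\omega)\|_2\le n\varepsilon+2\|v\|_2$ for every $\omega$. Since $\PP$ is ergodic, $\chi(f^n_\omega)/n\to\sum_i\nu_i\chi(f_i)$, and the claim follows.

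List each $\chi$ with multiplicity $p$ and give it the weight $\vartheta_l$. Doing this for all $l$ and $Q$ produces $d$ pairs $(\theta_j,\chi_j)$, which do not depend on the $f_i$ or on $\PP$. Now (\ref{graded}) is (\ref{amen}).

Finally, let $G$ be nilpotent, and take $k=1$ and $f_1=g$. Then the $\chi_j(g)$ are the exponents of $g$, and $h_\mu(g)=\sum_j\theta_j\chi_j(g)^+$. This expression is subadditive in $g$.
\end{proof}

\begin{example}\label{sharp}
Let $\mu$ be Lebesgue measure on $\mathbb T^2$. The group $SL(2,\Z)$ has no nonzero homomorphism to $\R$. Yet a Bernoulli walk on a symmetric generating set has a positive exponent by Furstenberg's theorem \cite{Fu}, and hence positive entropy. So amenability cannot be omitted in Theorem \ref{T2}.

The matrices
$$f_1=\begin{pmatrix}-1&-1\\2&1\end{pmatrix},\qquad f_2=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$$
have order four and generate a virtually cyclic group, while $f_2f_1=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ has positive entropy. For this amenable group subadditivity fails. So does (\ref{amen}), when $\PP$ is carried by the periodic sequence $1212\cdots$. Thus ``nilpotent'' cannot be replaced by ``amenable'' in case (2).
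\end{example}

\end{document}
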